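\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\delbar}{\overline{\nabla}}
\newcommand{\Cm}{\mathcal{C}_{\mathbf m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Convergence of the dual Orlicz-Minkowski flow]{Convergence and non-convergence of the flow for the dual Orlicz-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Lu solved the dual Orlicz-Minkowski problem by a Gauss curvature flow, which they showed to converge along a subsequence. We prove that the flow converges for all data in a Denjoy-Carleman class if and only if the class is quasianalytic. In every other class, and in every dimension, there is a weight for which a solution winds forever around a circle of unit spheres. For arbitrary smooth data, all but countably many dilates of any initial hypersurface converge to stable solutions.
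\end{abstract}

\maketitle

\section{Introduction}

The dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ} were extended to the $L_p$ setting in \cite{LYZ} and to the Orlicz setting in \cite{GHWXY,GHXY}. Let $n\ge2$, and let $\varphi$, $G$ and $f$ be positive smooth functions on $(0,+\infty)$, $\R^n\setminus\{0\}$ and $\uS$ respectively. The \emph{dual Orlicz-Minkowski problem} with these data asks for a convex body whose support function $h>0$ satisfies
\begin{equation}\label{eq}
 \varphi(h)\,G(\delbar h)\det(\nabla^2h+hI)=f\quad\text{on }\uS,
\end{equation}
where $\delbar h=\nabla h+hx$. The choice $\varphi(s)=s^{1-p}$, $G(y)=|y|^{q-n}$ gives the $L_p$ dual Minkowski problem, which has a unique smooth solution when $p>q$ \cite{HZ}. For $\varphi=f=1$, Eq.~\eqref{eq} prescribes the Gauss curvature as a function of position.

Liu and Lu \cite{LL} studied \eqref{eq} under the condition
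\begin{equation}\label{cond}
 \limsup_{s\to+\infty}\Bigl[\varphi(s)s^{n-1}\max_{|y|=s}G(y)\Bigr]<f<
 \liminf_{s\to0^+}\Bigl[\varphi(s)s^{n-1}\min_{|y|=s}G(y)\Bigr].
\end{equation}
They deformed a hypersurface $M_0$ by
\begin{equation}\label{flowX}
 \frac{\partial X}{\partial t}
 =-\frac{f(\nu)\langle X,\nu\rangle}{G(X)\varphi(\langle X,\nu\rangle)}\,\mathcal K\,\nu+X,
\end{equation}
where $\mathcal K$ is the Gauss curvature and $\nu$ is the outer normal. Throughout, an \emph{initial hypersurface} is smooth, closed and uniformly convex, and encloses the origin.

\begin{theoremA}[{\cite[Theorem 2 and Section 3]{LL}}]
Assume \eqref{cond}. For every initial hypersurface, flow \eqref{flowX} has a smooth solution $M_t$ for all $t\ge0$. Its support function and principal curvatures stay between positive constants, and the support function is bounded in every $C^k(\uS)$, uniformly in $t$. A subsequence of $M_t$ converges in $C^\infty$ to a solution of \eqref{eq}.
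\end{theoremA}

Condition \eqref{cond} does not imply uniqueness for \eqref{eq}, and the solutions may form a continuum. So it is not clear whether $M_t$ has a limit.

For flows by Gauss curvature, which go back to Firey \cite{Fir}, this question has usually been settled in one of two ways. One is a uniqueness theorem for the limit equation, as in \cite{BCD}. The other is the \L ojasiewicz-Simon inequality \cite{Sim}, which Andrews \cite{And} applied to homogeneous flows of convex hypersurfaces. For flows related to Minkowski problems we refer to \cite{CHZ,CW,LSW}.

In this paper we determine exactly how much regularity of $\varphi$ and $G$ is needed for convergence. We measure regularity by the Denjoy-Carleman classes $\Cm$ of smooth functions satisfying locally
\[
 |\partial^\gamma u|\le C^{|\gamma|+1}\,|\gamma|!\;m_{|\gamma|}\quad\text{for all multi-indices }\gamma.
\]
Here $\mathbf m=(m_k)$ is a weight sequence as in Section \ref{sec:DC}. The class is \emph{quasianalytic} if its members are determined locally by their Taylor series. The real analytic functions ($m_k=1$) form a quasianalytic class. The Gevrey classes of order $s>1$ ($m_k=k!^{s-1}$) are not quasianalytic.

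\begin{theorem}\label{thm1}
For every $n\ge2$ and every Denjoy-Carleman class $\Cm$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Cm$ is quasianalytic.
\item[(ii)] Whenever $\varphi,G\in\Cm$ and $f\in C^\infty(\uS)$ satisfy \eqref{cond}, flow \eqref{flowX} converges in $C^\infty$ as $t\to\infty$, for every initial hypersurface.
\end{enumerate}
When they hold, the support functions of each solution satisfy
\[
 \|h(\cdot,t)-h_\infty\|_{C^k}\le C_k(1+t)^{-\epsilon}
\]
for some $\epsilon>0$ and all $k$.
\end{theorem}

Nothing beyond smoothness is asked of $f$. The implication (ii)$\Rightarrow$(i) follows from a more precise statement, in which only $G$ is non-constant.

\begin{theorem}\label{thm2}
Let $n\ge2$, let $\Cm$ be non-quasianalytic, and let $\varphi=f=1$. There exist $G\in\Cm$ satisfying \eqref{cond}, a number $\delta>0$ and an initial hypersurface such that the subsequential limits of $M_t$ are exactly the unit spheres centred at the points
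\[
 (\delta\cos\theta,\ \delta\sin\theta,\ 0,\dots,0),\qquad\theta\in[0,2\pi).
\]
\end{theorem}

Thus the subsequence in Theorem A cannot be removed, even for Gevrey data. The behaviour in Theorem \ref{thm2} is nevertheless exceptional. Call a solution of \eqref{eq} \emph{stable} if the linearization of the flow at it has no positive eigenvalue.

\begin{theorem}\label{thm3}
Let $\varphi$, $G$, $f$ be smooth and satisfy \eqref{cond}, and let $M_0$ be an initial hypersurface. For all but countably many $\lambda>0$, the flow starting from $\lambda M_0$ converges in $C^\infty$ to a stable solution of \eqref{eq}.
\end{theorem}

These results concern the flow. They give no new range of existence or uniqueness for Eq.~\eqref{eq} itself.

The proofs draw on several known ideas. For (i)$\Rightarrow$(ii) we follow Simon's reduction \cite{Sim}, and use the gradient inequality of Bierstone and Milman \cite{BM} in place of that of \L ojasiewicz. Theorem \ref{thm3} is in the spirit of the generic convergence theorems for monotone systems \cite{Hir,ST}; we give a direct proof.

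The model for Theorem \ref{thm2} is the spiralling gradient flow of Palis and de Melo \cite{PdM}. The closest earlier results we know are those of Pol\'a\v cik and Rybakowski \cite{PR} and Pol\'a\v cik and Simondon \cite{PS}, who constructed bounded non-convergent solutions of semilinear heat equations. Our situation has two further constraints. The weight $G$ acts on the slow dynamics only through its integrals over moving balls, so we cannot prescribe the reduced potential. Also, $G$ must lie in a given class, which may be arbitrarily close to quasianalytic. We build $G$ from an infinite convolution of exponential densities, and create the rotation by a fractional integral of complex order. For this choice the integrals over balls have explicit asymptotics.

Section 2 collects basic facts about the flow and the classes $\Cm$. Section 3 proves convergence for quasianalytic data, and Section 4 constructs the non-convergent solutions. Section 5 contains the proof of Theorem \ref{thm3} and ends with a convergence theorem for log-concave weights.

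\section{Preliminaries}

\subsection{Curvature flow}

For $h\in C^2(\uS)$ write $b=\nabla^2h+hI$, and let $\cU$ be the convex set of functions with $h>0$ and $b>0$. Each $h\in\cU$ is the support function of a convex body $K_h$, whose radial function we denote by $\rho$. Put
\[
 \cE(h)=\frac{f}{\varphi(h)}-G(\delbar h)\det b,\qquad a(h)=\frac{h}{G(\delbar h)\det b}.
\]
In terms of the support function, \eqref{flowX} becomes
\begin{equation}\label{flow}
 h_t=\cF(h):=-a(h)\,\cE(h).
\end{equation}
The expression $\cE$ is the $L^2$ gradient of the functional
\[
 J(h)=\int_{\uS}f\int_1^{h}\frac{\dd s}{\varphi(s)}\dd x-\int_{\uS}\int_1^{\rho(\xi)}G(s\xi)s^{n-1}\dd s\dd\xi,
\]
see \cite[Section 4]{LL}. Along the flow we therefore have
\begin{equation}\label{diss}
 \frac{\dd}{\dd t}J(h)=-\int_{\uS}a(h)\,\cE(h)^2\dd x.
\end{equation}

The operator $\cF$ is elliptic on $\cU$. Since $\cU$ is convex, the comparison principle and the strong maximum principle apply to subsolutions and supersolutions with values in $\cU$. In particular, solutions of \eqref{flow} are determined by their initial values.

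Let $u\in\cU$ solve \eqref{eq}. Then $\cE'(u)$ is a symmetric elliptic operator, and the linearized flow operator is $L_u=-a(u)\cE'(u)$. It is self-adjoint in $L^2(\dd x/a(u))$, with eigenvalues $\sigma_1(u)>\sigma_2(u)\ge\cdots$. The first eigenfunction $\psi_u$ is positive, and we normalize it by $\max\psi_u=1$. The solution $u$ is stable when $\sigma_1(u)\le0$.

\begin{lemma}\label{lem:omega}
Let $h$ be a solution as in Theorem A, and let $\omega$ be the set of its subsequential limits as $t\to\infty$. Then $h_t\to0$ in $C^\infty$. The set $\omega$ is compact and connected in $C^\infty$, and consists of solutions of \eqref{eq}.
\end{lemma}

\begin{proof}
By \eqref{diss} and the bounds in Theorem A, the function $t\mapsto\|\cE(h)\|_{L^2}^2$ is integrable and Lipschitz. So it tends to zero. By interpolation, $\cE(h)$ and $h_t$ tend to zero in $C^\infty$. The rest holds because the orbit is a precompact continuous curve.
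\end{proof}

\subsection{Denjoy-Carleman classes}\label{sec:DC}

As usual, we assume that $1=m_0\le m_1\le\cdots$ is logarithmically convex and that $m_{k+1}\le C^{k+1}m_k$. Then $\Cm$ contains the analytic functions, and is closed under products, reciprocals, composition and differentiation. By the Denjoy-Carleman theorem, $\Cm$ is non-quasianalytic if and only if
\begin{equation}\label{DC}
 \sum_{k\ge1}\frac1{a_k}<\infty,\qquad\text{where }a_k=\frac{k\,m_k}{m_{k-1}}.
\end{equation}
In that case it contains cutoff functions. See \cite[Section 4]{BM} for these facts.

We use the following gradient inequality \cite[Section 6]{BM}. If $\Cm$ is quasianalytic and $j\in\Cm$ is defined near $0\in\R^N$, then there is $\beta\in(0,\frac12)$ such that
\begin{equation}\label{Loj}
 |j(\xi)-j(0)|^{1-\beta}\le C|\nabla j(\xi)|\quad\text{for small }|\xi|.
\end{equation}

We say that a smooth map $\Phi$ between Banach spaces is \emph{of class $\Cm$ near $0$} if $\|D^k\Phi\|\le C^kk!\,m_k$ for all $k\ge1$ on a neighbourhood of $0$. The next lemma is due to Yamanaka \cite{Yam}. We include its short proof.

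\begin{lemma}\label{lem:inv}
If $\Phi$ is of class $\Cm$ near $0$, $\Phi(0)=0$ and $D\Phi(0)$ is invertible, then the local inverse $\Psi$ is of class $\Cm$ near $0$.
\end{lemma}

\begin{proof}
Work in a neighbourhood where $\|(D\Phi)^{-1}\|\le B$, and let $p_k=\sup\|D^k\Psi\|/k!$. Then $p_1\le B$. Differentiating $\Phi\circ\Psi=\mathrm{id}$ gives, for $k\ge2$,
\[
 p_k\le B\sum_{l\ge2}C^lm_l\sum_{k_1+\dots+k_l=k}p_{k_1}\cdots p_{k_l}.
\]
The numbers $N_i=m_{i+1}/m_1$ are logarithmically convex with $N_0=1$, so $N_iN_{i'}\le N_{i+i'}$. Hence $m_lN_{k_1-1}\cdots N_{k_l-1}\le m_1N_{k-1}$. By induction, $p_k/N_{k-1}$ is at most the $k$-th Taylor coefficient of the solution of
\[
 y=Bt+Bm_1\frac{C^2y^2}{1-Cy},\qquad y(0)=0.
\]
This solution is analytic, so $p_k\le C_1^km_k$.
\end{proof}

\section{Convergence for quasianalytic data}

In this section $\Cm$ is quasianalytic and $\varphi,G\in\Cm$. We fix $\alpha\in(0,1)$.

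\begin{lemma}\label{lem:LS}
Let $u\in\cU$ solve \eqref{eq}. There are $\beta\in(0,\frac12)$ and $\varepsilon,C>0$ such that
\[
 |J(h)-J(u)|^{1-\beta}\le C\|\cE(h)\|_{L^2}\quad\text{whenever }\|h-u\|_{C^{2,\alpha}}\le\varepsilon.
\]
\end{lemma}

\begin{proof}
We first check that $w\mapsto\cE(u+w)$ is of class $\Cm$ near $0$ as a map from $C^{2,\alpha}$ to $C^\alpha$. The $k$-th derivative of $h\mapsto G(\delbar h)$ is
\[
 (\psi_1,\dots,\psi_k)\mapsto D^kG(\delbar h)[\delbar\psi_1,\dots,\delbar\psi_k].
\]
Since $C^\alpha$ is a Banach algebra, its norm near $u$ is at most $C^{k+1}(k+1)!\,m_{k+1}\le C_1^kk!\,m_k$. The same holds for $h\mapsto1/\varphi(h)$. The map $h\mapsto\det b$ is polynomial, and multiplication by $f$ is linear and bounded. The claim follows from the Leibniz rule.

Let $\Pi$ be the $L^2$ projection onto the finite-dimensional space $N=\ker\cE'(u)$, and put $\Phi(w)=\cE(u+w)+\Pi w$. The operator $\cE'(u)+\Pi$ is an isomorphism from $C^{2,\alpha}$ to $C^\alpha$, and from $W^{2,2}$ to $L^2$. By Lemma \ref{lem:inv}, $\Phi$ has a local inverse $\Psi$ of class $\Cm$.

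For small $w_1,w_2\in C^{2,\alpha}$, the difference $\cE(u+w_1)-\cE(u+w_2)$ is obtained by applying to $w_1-w_2$ a linear operator whose coefficients are uniformly close to those of $\cE'(u)$. Therefore
\begin{equation}\label{L2}
\begin{split}
 \|\cE(u+w_1)-\cE(u+w_2)\|_{L^2}&\le C\|w_1-w_2\|_{W^{2,2}}\\
 &\le C'\|\Phi(w_1)-\Phi(w_2)\|_{L^2}.
\end{split}
\end{equation}

For small $\xi\in N$ define $j(\xi)=J(u+\Psi(\xi))$. We have $\cE(u+\Psi(\xi))=\xi-\Pi\Psi(\xi)\in N$. Thus, in linear coordinates on $N$,
\[
 \partial_lj=\int_{\uS}\bigl(\xi-\Pi\Psi(\xi)\bigr)\,\partial_l\bigl(\Pi\Psi(\xi)\bigr)\dd x.
\]
Hence $j\in\Cm$ and $|\nabla j(\xi)|\le C\|\cE(u+\Psi(\xi))\|_{L^2}$.

Now let $h=u+w$ with $w$ small, and put $w'=\Psi(\Pi w)$. Then $\Phi(w)-\Phi(w')=\cE(h)$. By \eqref{L2}, both $\|w-w'\|_{W^{2,2}}$ and the $L^2$ norm of $\cE$ on the segment from $u+w'$ to $h$ are at most $C\|\cE(h)\|_{L^2}$. It follows that
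\[
 |J(h)-j(\Pi w)|\le C\|\cE(h)\|_{L^2}^2,\qquad|\nabla j(\Pi w)|\le C\|\cE(h)\|_{L^2}.
\]
These bounds and \eqref{Loj} prove the lemma. If $N=\{0\}$, the first bound alone suffices.
\end{proof}

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)} and of the rate in Theorem \ref{thm1}]
Take $u\in\omega$ and set $H(t)=J(h(\cdot,t))-J(u)$, which decreases to $0$. If $H$ vanishes at some time, the flow is stationary from then on. So assume that $H>0$.

The orbit is bounded in every $C^k$. Hence there is $\varepsilon'>0$ such that $\|h(\cdot,t)-u\|_{L^2}\le\varepsilon'$ implies $\|h(\cdot,t)-u\|_{C^{2,\alpha}}\le\varepsilon$. At such times, \eqref{diss} and Lemma \ref{lem:LS} give
\begin{equation}\label{length}
 -\frac{\dd}{\dd t}H^\beta\ge c\|h_t\|_{L^2},\qquad H'\le-cH^{2-2\beta}.
\end{equation}
Choose $t_0$ with $\|h(\cdot,t_0)-u\|_{L^2}+H(t_0)^\beta/c<\varepsilon'$. By the first inequality, the solution stays in the $\varepsilon'$-ball for all $t\ge t_0$ and has finite length in $L^2$. So it converges to $u$, and $\|h(\cdot,t)-u\|_{L^2}\le H(t)^\beta/c$.

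The second inequality in \eqref{length} gives $H(t)\le C(1+t)^{-1/(1-2\beta)}$. Finally, interpolation with the higher derivative bounds yields $\|h-u\|_{C^k}\le C_k\|h-u\|_{L^2}^{1/2}$ for every $k$.
\end{proof}

\section{Non-convergence for non-quasianalytic data}

We now assume \eqref{DC} and prove Theorem \ref{thm2}. This will also complete the proof of Theorem \ref{thm1}. We start with a flat function in $\Cm$ whose behaviour near zero is very regular.

\begin{lemma}\label{lem:flat}
There is a probability density $p\in\Cm(\R)$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and has the following properties, where $\ell=p'/p$.
\begin{enumerate}
\item[(a)] For some $s_0>0$, the function $\sqrt p$ is nondecreasing and Lipschitz on $(-\infty,s_0]$.
\item[(b)] As $s\to0^+$, we have $s\ell(s)\to\infty$, and $p(s)\ell(s)^k$ stays bounded for each $k$.
\item[(c)] For each $z\ge0$ and small $s>0$, the ratio $p(s-z/\ell(s))/p(s)$ is at most $e^{-z}$. It tends to $e^{-z}$ as $s\to0^+$.
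\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_k(s)=a_ke^{-a_ks}\mathbf 1_{\{s>0\}}$, and define
\[
 p_j=e_{j+1}*e_{j+2}*\cdots,\qquad p=p_0.
\]
By \eqref{DC}, $p_j$ is the density of an almost surely convergent sum of independent exponential variables. It is log-concave and has support $[0,\infty)$.

The distributional derivative of $e_k$ is $a_k(\delta_0-e_k)$, a measure of total variation $2a_k$. So every $p_j$ is smooth, and
\[
 \|p^{(k)}\|_\infty\le2^ka_1\cdots a_{k+1}=2^k(k+1)!\,m_{k+1}.
\]
Thus $p\in\Cm$. Moreover $p_j'=a_{j+1}(p_{j+1}-p_j)$, so $p^{(k)}$ is $a_1\cdots a_k\,p_k$ plus a linear combination of $p_0,\dots,p_{k-1}$. Near $0$ the function $p_{j+1}$ is nondecreasing, and therefore $p_j(s)\le a_{j+1}s\,p_{j+1}(s)$. We conclude that each derivative $p^{(k)}$ is positive on some interval $(0,s_k)$.

Fix $k\ge2$. Taylor's formula gives
\[
 p(s)=\frac1{k!}\int_0^s(s-t)^kp^{(k+1)}(t)\dd t.
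\]
Differentiate this twice and apply the Cauchy-Schwarz inequality. We obtain $pp''\ge\frac{k-1}k(p')^2$ on $(0,s_{k+1})$, so $p^{1/k}$ is convex on $(-\infty,s_{k+1})$.

In particular the derivative $p^{1/k}\ell/k$ is bounded near $0$. This proves (a) and the second part of (b). The tangent line inequality reads
\[
 p\bigl(s-z/\ell(s)\bigr)^{1/k}\ge p(s)^{1/k}(1-z/k),\qquad z\ge0,\quad0<s<s_{k+1}.
\]
Taking $z=s\ell(s)$ gives $s\ell(s)\ge k$. Since $k$ is arbitrary, the rest of (b) and the lower limit in (c) follow. The upper bound in (c) is the log-concavity of $p$.
\end{proof}

With $i=\sqrt{-1}$, define
\[
 P(s)=\int_0^\infty p(s-t)\,t^{i}\dd t.
\]
Differentiating under the integral shows that the real and imaginary parts of $P$ lie in $\Cm$. Also $|P|<1$, and $|P|+|P'|\le2p$ on $(-\infty,s_0]$ if $s_0\le1$. For $|\delta|<\frac12$ put
\[
 g(y)=-\re\Bigl[P(|y|-1-\delta)\,\frac{y_1+iy_2}{|y|}\Bigr].
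\]
This function vanishes for $|y|\le1+\delta$. Choose $\chi\in\Cm(\R)$ with $0\le\chi\le1$, equal to $1$ on $[\frac12,2]$ and supported in $(\frac14,4)$, and let
\[
 G(y)=\chi(|y|)\bigl(1+g(y)\bigr)+\bigl(1-\chi(|y|)\bigr)|y|^{-n}.
\]
Then $G$ is positive, belongs to $\Cm$, and satisfies \eqref{cond} with $\varphi=f=1$. All hypersurfaces below lie in the region where $G=1+g$.

\smallskip
We next reduce the flow to an equation in the plane. Work with functions on $\uS$ that are even in each of $x_3,\dots,x_n$; the flow preserves this symmetry. Regard $\delta$ as an additional unknown with $\delta_t=0$. Then $(h,\delta)=(1,0)$ is an equilibrium of \eqref{flow}, with linearization
\[
 (w,\delta)\mapsto(Lw,0),\qquad L=\Delta+n-1.
\]
In our symmetry class, $L$ has the simple eigenvalue $n-1$ and the kernel spanned by $x_1,x_2$. The rest of its spectrum is at most $-(n+1)$. Let $\Pi$ be the $L^2$ projection onto the kernel, and identify $c\in\R^2$ with $(c_1,c_2,0,\dots,0)\in\R^n$.

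We apply the invariant manifold theorem for fully nonlinear parabolic equations in little H\"older spaces, see \cite{DL} and \cite[Section 9.2]{Lun}. It gives a local invariant manifold, of any prescribed finite smoothness, tangent to the four-dimensional spectral subspace of the nonnegative eigenvalues. On this manifold we apply the classical centre manifold theorem.

The result is a number $r>0$ and a $C^2$ map $\Gamma(c,\delta)$, defined for $|c|,|\delta|<r$, with values in $C^{2,\alpha}\cap\ker\Pi$. Both $\Gamma$ and its derivative vanish at $(0,0)$. The family
\[
 h_c=1+c\cdot x+\Gamma(c,\delta)
\]
is invariant, in the sense that
\begin{equation}\label{inv}
 \cF(h_c)=Z(c)\cdot x+D_c\Gamma(c,\delta)\,Z(c)
\end{equation}
for a $C^1$ vector field $Z$ on the disc $\{|c|<r\}$. Thus $h_{c(t)}$ solves \eqref{flow} whenever $\dot c=Z(c)$. We may decrease $r$ freely. In the following, $B$ is the unit ball, $d=|c|-\delta$, and $\|\cdot\|$ is the $C^{2,\alpha}$ norm.

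\begin{lemma}\label{lem:small}
If $r$ is small and $0<\delta<r$, then $\|\Gamma(c,\delta)\|\le Cp(d)$, and $|g|+|Dg|\le Cp(d)$ on $K_{h_c}\cup(B+c)$.
\end{lemma}

\begin{proof}
Write $h=h_c$ and $v=\Gamma(c,\delta)$, so that $\|v\|\le Cr$. Here the constants do not depend on $r$. We have
\[
 \cF(h)=a(h)\bigl(G(\delbar h)\det b-1\bigr),\qquad b=I+\nabla^2v+vI,
\]
and $a(h)=1+O(r)$ in $C^\alpha$. Hence $\cF(h)=Lv+R$, where
\[
 \|R\|_{C^\alpha}\le Cr\|v\|+C\|g(\delbar h)\|_{C^\alpha}.
\]

Applying $\Pi$ to \eqref{inv} gives $|Z|\le C\|R\|_{C^\alpha}$. Then \eqref{inv} gives $\|Lv\|_{C^\alpha}\le C\|R\|_{C^\alpha}$. Since $L$ is invertible on $\ker\Pi$, for small $r$ we get
\[
 \|v\|\le C\|g(\delbar h)\|_{C^\alpha}.
\]

Both $K_h$ and $B+c$ lie in the ball $|y|\le1+\delta+d+C\|v\|$. On that ball, Lemma \ref{lem:flat}(a) gives
\[
 |g|+|Dg|\le Cp(d+C\|v\|)\le C\bigl(p(d)+\|v\|^2\bigr).
\]
So $\|v\|\le C(p(d)+\|v\|^2)$. Since $\|v\|$ is small, both assertions follow.
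\end{proof}

From now on $r$ is fixed and $\delta=r/2$. For $|c|\le\delta$ the lemma gives $h_c=1+c\cdot x$. This is a unit sphere on which $G=1$, so $Z(c)=0$. To study $|c|>\delta$, define
\[
 E(c)=J(h_c),\qquad F(c)=-\int_{B+c}g\dd y.
\]
Write $c=(\delta+d)(\cos\theta,\sin\theta)$.

\begin{lemma}\label{lem:spiral}
There are $d_0\in(0,r/2)$ and $\theta_0\in\R$ such that, with
\[
 \vartheta=\theta-\log\ell(d)+\theta_0,
\]
the following hold for $0<d\le d_0$. We have $Z(c)\ne0$. Moreover $E(c)>0$ if $\cos\vartheta=1$, and $E(c)<0$ if $\cos\vartheta=-1$.
\end{lemma}

\begin{proof}
We first find the asymptotics of $F$. By rotation in the $(y_1,y_2)$-plane, $F(c)=\re[e^{i\theta}I(d)]$, where
\[
 I(d)=\int_{B+(\delta+d)e_1}P(|y|-1-\delta)\,\frac{y_1}{|y|}\dd y.
\]
For $0<s<d$, the sphere $|y|=1+\delta+s$ meets this ball in a cap. By Heron's formula, the radius $\varrho$ of the boundary of the cap satisfies
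\[
 \varrho^2=(d-s)\,\frac{(2+2\delta+s+d)(2+s-d)(2\delta+s+d)}{4(\delta+d)^2}.
\]
The integral of $y_1/|y|$ over the cap is the volume of an $(n-1)$-dimensional ball of radius $\varrho$. It therefore equals $(d-s)^{(n-1)/2}Q(s,d)$, with $Q$ smooth and positive near $(0,0)$. Inserting the definition of $P$ and using Fubini's theorem, we obtain
\[
 I(d)=\int_0^dp(\sigma)\,(d-\sigma)^{\zeta}\,q(d-\sigma,d)\dd\sigma,\qquad\zeta=\frac{n+1}2+i,
\]
where
\[
 q(t,d)=\int_0^1(1-\tau)^i\,\tau^{(n-1)/2}\,Q(d-t\tau,d)\dd\tau.
\]
The function $q$ is smooth. Its value $q(0,0)$ is a positive multiple of the Beta function at $(1+i,\frac{n+1}2)$, so it is not zero. Differentiation gives
\[
 I'(d)=\int_0^dp(d-t)\,t^{\zeta-1}\bigl(\zeta q(t,d)+O(t)\bigr)\dd t.
\]

In both integrals substitute $d-\sigma=t=z/\ell(d)$. By Lemma \ref{lem:flat}(b), (c) and dominated convergence, as $d\to0^+$,
\[
 I(d)=p\,\ell^{-\zeta-1}\bigl(\gamma+o(1)\bigr),\qquad I'(d)=p\,\ell^{-\zeta}\bigl(\gamma+o(1)\bigr).
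\]
Here $p$ and $\ell$ are evaluated at $d$, and
\[
 \gamma=q(0,0)\int_0^\infty z^\zeta e^{-z}\dd z\ne0.
\]
Put $\theta_0=\arg\gamma$ and $\Lambda=|\gamma|\,p\,\ell^{-(n+3)/2}$. Uniformly in $\theta$, we have
\begin{equation}\label{asym}
\begin{gathered}
 F=\Lambda(\cos\vartheta+o(1)),\qquad\partial_\theta F=-\Lambda(\sin\vartheta+o(1)),\\
 \partial_dF=\ell\Lambda(\cos\vartheta+o(1)).
\end{gathered}
\end{equation}
In particular $|\nabla F|\ge\Lambda/2$ for small $d$. By Lemma \ref{lem:flat}(b), $p(d)^2=o(\Lambda)$.

Now let $K=K_{h_c}$ and $v=\Gamma(c,\delta)$. Since $\varphi=f=1$ and $g=0$ on $B$,
\[
 E(c)=\int_{\uS}(h_c-1)\dd x-\bigl(|K|-|B|\bigr)-\int_Kg\dd y.
\]
The first term is $\int v\dd x$, and $|K|-|B|=\int v\dd x+O(\|v\|^2)$. The symmetric difference of $K$ and $B+c$ has volume $O(\|v\|)$. Lemma \ref{lem:small} therefore gives
\[
 E(c)=F(c)+O\bigl(p(d)^2\bigr).
\]
Together with \eqref{asym}, this proves the assertions about the sign of $E$.

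Finally, suppose that $Z(c)=0$. By \eqref{inv}, $G(\delbar h_c)\det b=1$, and hence
\[
 \int_KDg\dd y=\int_{\partial K}(1+g)\,\nu\dd A=\int_{\uS}x\dd x=0.
\]
On the other hand, $\nabla F(c)$ consists of the first two components of $-\int_{B+c}Dg\dd y$. By Lemma \ref{lem:small}, $|\nabla F(c)|=O(p(d)^2)=o(\Lambda)$. For small $d$ this contradicts $|\nabla F|\ge\Lambda/2$.
\end{proof}

So $E$ is positive along a spiral that accumulates at the circle $|c|=\delta$. We find an orbit that follows this spiral by a shooting argument.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{diss}, \eqref{inv} and Lemma \ref{lem:spiral}, we have $\nabla E\cdot Z<0$ for $0<d\le d_0$. The circle $d=0$ consists of rest points, so no orbit reaches it in finite time.

On the compact annulus $d_0/2\le d\le d_0$ we have $\nabla E\cdot Z\le-c_0|Z|$ for some $c_0>0$. Thus $E$ drops by at least $\varepsilon_0=c_0d_0/2$ along any orbit that crosses this annulus. Since $E\to0$ as $d\to0$, we can fix $d_1\in(0,d_0/2)$ such that $E<\varepsilon_0/2$ on the circle $d=d_1$.

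Pass to the universal cover of $\{0<d<d_0\}$, with coordinates $(d,\vartheta)$. For $\tau\in[-\pi,\pi]$, follow the forward orbit of the point $(d_1,\tau)$ as long as $d<d_0$. Let $U_\pm$ be the set of $\tau$ for which this orbit contains a point with $E<0$ and $\pm\vartheta>0$.

Both sets are open in $[-\pi,\pi]$, and $\pm\pi\in U_\pm$ by Lemma \ref{lem:spiral}. They are also disjoint. Indeed, once $E$ is negative it remains so, and the orbit can no longer cross the line $\vartheta=0$, on which $E>0$. Hence some $\tau$ lies in neither set.

Let $c(t)$ be the corresponding orbit. Since $\vartheta\ne0$ wherever $E<0$, we have $E\ge0$ along it. By the choice of $d_1$, it never reaches $d=d_0$, and so it exists for all $t\ge0$. It does not meet the lines $\vartheta=\pm\pi$, so $|\vartheta(t)|<\pi$.

Every limit point of $c(t)$ satisfies $\nabla E\cdot Z=0$, and therefore $d(t)\to0$. Consequently
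\[
 \theta(t)=\vartheta(t)+\log\ell(d(t))-\theta_0\longrightarrow+\infty.
\]
The limit points of $c(t)$ are thus exactly the points of the circle $|c|=\delta$.

The function $h(\cdot,t)=h_{c(t)}$ is a classical solution of \eqref{flow} with values in $\cU$. It is smooth for $t>0$ by parabolic regularity. Let $M_0$ be the hypersurface with support function $h(\cdot,1)$. By uniqueness, the flow from $M_0$ has support function $h(\cdot,t+1)$. Its subsequential limits are the functions $1+c\cdot x$ with $|c|=\delta$, as claimed.
\end{proof}

\section{Convergence for general smooth data}

In this section $\varphi$, $G$ and $f$ are only assumed to be smooth and to satisfy \eqref{cond}. We first show that a solution can fail to converge only near unstable equilibria.

\begin{lemma}\label{lem:unstable}
If the limit set $\omega$ of a solution is not a single point, then $\sigma_1(u)>\sigma_2(u)\ge0$ for every $u\in\omega$.
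\end{lemma}

\begin{proof}
Suppose that $v<v'$ are in $\omega$. At some time we have $h>v$, and at some time $h<v'$. Both inequalities persist by comparison. So every element of $\omega$ lies between $v$ and $v'$.

By the strong maximum principle, distinct ordered solutions of \eqref{eq} are strictly ordered. Since $\omega$ is connected, it then contains a third element $v''$ with $v<v''<v'$. The previous paragraph, applied to $v''$ and $v'$, gives $v\ge v''$, which is absurd. Hence any two elements of $\omega$ agree at some point of $\uS$.

Given $u\in\omega$, choose $u_j\in\omega\setminus\{u\}$ with $u_j\to u$. The functions $(u_j-u)/\|u_j-u\|_\infty$ solve linear elliptic equations whose coefficients converge smoothly to those of $L_u$. By Schauder estimates, a subsequence converges to a nonzero $w\in\ker L_u$. This function vanishes somewhere, so it is not a multiple of $\psi_u$. Therefore $0$ is an eigenvalue different from $\sigma_1(u)$.
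\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $h^\lambda$ be the solution starting from $\lambda M_0$, and let $\omega_\lambda$ be its limit set. Fix $x_0\in\uS$ and define
\[
 \Theta(\lambda)=\liminf_{t\to\infty}h^\lambda(x_0,t).
\]
By comparison $\Theta$ is nondecreasing, so it has at most countably many discontinuities. We show that $\Theta$ is discontinuous at $\lambda$ if every element of $\omega_\lambda$ is unstable. This suffices. At any other $\lambda$ the set $\omega_\lambda$ contains a stable solution, and then it is a single point by Lemma \ref{lem:unstable}.

So assume that $\sigma_1>0$ on $\omega_\lambda$. The simple eigenvalue $\sigma_1(u)$ and its eigenfunction $\psi_u$ depend continuously on $u$. By compactness there are $\sigma,\kappa>0$ with $\sigma_1(u)\ge2\sigma$ and $\psi_u\ge\kappa$ for all $u\in\omega_\lambda$. By continuity of $\cF'$, there is $\varepsilon>0$ such that $v+\eta\psi_u\in\cU$ and
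\begin{equation}\label{sub}
 \cF(v+\eta\psi_u)\ge\cF(v)+\sigma\eta\psi_u
\end{equation}
whenever $u\in\omega_\lambda$, $\|v-u\|_{C^2}\le\varepsilon$ and $0\le\eta\le\varepsilon$.

Choose $T$ with $\kappa e^{\sigma T}\ge2$, and put $\eta_0=\varepsilon e^{-\sigma T}$. By Lemma \ref{lem:omega}, there is $t_0$ with the following property. For each $t\ge t_0$ some $u\in\omega_\lambda$ satisfies $\|h^\lambda(\cdot,s)-u\|_{C^2}\le\varepsilon$ for all $s\in[t,t+T]$.

Let $\lambda'>\lambda$ and $D(t)=\min_{\uS}(h^{\lambda'}-h^\lambda)(\cdot,t)$, which is positive. For $t\ge t_0$ set $\eta=\min\{D(t),\eta_0\}$. By \eqref{sub}, the function
\[
 h^\lambda(\cdot,s)+\eta e^{\sigma(s-t)}\psi_u,\qquad s\in[t,t+T],
\]
is a subsolution, and it lies below $h^{\lambda'}$ at $s=t$. Hence
\[
 D(t+T)\ge2\min\{D(t),\eta_0\}.
\]
It follows that $D(t_0+jT)\ge2\eta_0$ for all large $j$.

Along a subsequence of these times, $h^\lambda$ converges to some $u\in\omega_\lambda$. So at some time we have $h^{\lambda'}\ge u+\eta_0\psi_u$. The right-hand side is a stationary subsolution by \eqref{sub}, and the inequality persists. Therefore
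\[
 \Theta(\lambda')\ge u(x_0)+\kappa\eta_0\ge\Theta(\lambda)+\kappa\eta_0.
\]
Since $\kappa\eta_0$ does not depend on $\lambda'$, the function $\Theta$ jumps at $\lambda$.
\end{proof}

Lemma \ref{lem:unstable} also shows that concavity can take the place of quasianalyticity. The second case below relies on the recent proof of the logarithmic Brunn-Minkowski inequality \cite{OAI}.

\begin{theorem}\label{thm4}
Assume \eqref{cond}, and let $G$ be the restriction of a positive smooth log-concave function on $\R^n$. Flow \eqref{flowX} converges in $C^\infty$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\varphi'<0$.
\item[(b)] $s\varphi'(s)<\varphi(s)$ for all $s>0$, the functions $f$ and $G$ are even, and $M_0$ is origin-symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V(h)=\int_{K_h}G\dd y$. Up to a constant, $J$ is its first integral minus $V$. Suppose that the flow does not converge, and take $u\in\omega$.

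Let $\psi_u$ and $w$ be the eigenfunctions in the proof of Lemma \ref{lem:unstable}. They span a plane on which $J''(u)\le0$, and they are even in case (b). Choose $\psi\ne0$ in this plane with $V'(u)\psi=0$. Since $u$ is critical, $J''(u)[\psi,\psi]$ can be computed along any smooth curve through $u$ with velocity $\psi$.

In case (a), use the curve $u+t\psi$. By the Pr\'ekopa-Leindler inequality, $\log V$ is concave along it. As the first derivative of $V$ vanishes at $t=0$, its second derivative there is nonpositive. Thus
\[
 J''(u)[\psi,\psi]\ge-\int_{\uS}\frac{f\varphi'(u)}{\varphi(u)^2}\,\psi^2\dd x>0.
\]

In case (b), use the curve $ue^{t\psi/u}$. By \cite{OAI} and \cite[Theorem 3.1]{Sar}, every even log-concave measure $\mu$ satisfies
\[
 \mu\bigl(\{y:\langle y,x\rangle\le h_K(x)^{1-t}h_L(x)^t\text{ for all }x\}\bigr)\ge\mu(K)^{1-t}\mu(L)^t
\]
for origin-symmetric convex bodies $K,L$ and $0\le t\le1$. So $\log V$ is again concave along the curve, and
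\[
 J''(u)[\psi,\psi]\ge\int_{\uS}\frac{f\bigl(\varphi(u)-u\varphi'(u)\bigr)}{u\,\varphi(u)^2}\,\psi^2\dd x>0.
\]
In both cases we have reached a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} B. Andrews, Monotone quantities and unique limits for evolving convex hypersurfaces, Int. Math. Res. Not. 1997, 1001--1031.

\bibitem{BM} E. Bierstone and P. D. Milman, Resolution of singularities in Denjoy-Carleman classes, Selecta Math. (N.S.) 10 (2004), 1--28.

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, Asymptotic behavior of flows by powers of the Gaussian curvature, Acta Math. 219 (2017), 1--16.

\bibitem{CHZ} C. Chen, Y. Huang and Y. Zhao, Smooth solutions to the $L_p$ dual Minkowski problem, Math. Ann. 373 (2019), 953--976.

\bibitem{CW} K.-S. Chou and X.-J. Wang, A logarithmic Gauss curvature flow and the Minkowski problem, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 733--751.

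\bibitem{DL} G. Da Prato and A. Lunardi, Stability, instability and center manifold theorem for fully nonlinear autonomous parabolic equations in Banach space, Arch. Rational Mech. Anal. 101 (1988), 115--141.

\bibitem{Fir} W. J. Firey, Shapes of worn stones, Mathematika 21 (1974), 1--11.

\bibitem{GHWXY} R. J. Gardner, D. Hug, W. Weil, S. Xing and D. Ye, General volumes in the Orlicz-Brunn-Minkowski theory and a related Minkowski problem I, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 12.

\bibitem{GHXY} R. J. Gardner, D. Hug, S. Xing and D. Ye, General volumes in the Orlicz-Brunn-Minkowski theory and a related Minkowski problem II, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 15.

\bibitem{Hir} M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, J. Reine Angew. Math. 383 (1988), 1--53.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems, Acta Math. 216 (2016), 325--388.

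\bibitem{HZ} Y. Huang and Y. Zhao, On the $L_p$ dual Minkowski problem, Adv. Math. 332 (2018), 57--84.

\bibitem{LSW} Q.-R. Li, W. Sheng and X.-J. Wang, Flow by Gauss curvature to the Aleksandrov and dual Minkowski problems, J. Eur. Math. Soc. 22 (2020), 893--923.

\bibitem{LL} Y. Liu and J. Lu, A flow method for the dual Orlicz-Minkowski problem, Trans. Amer. Math. Soc. 373 (2020), 5833--5853.

\bibitem{Lun} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, Basel, 1995.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, $L_p$ dual curvature measures, Adv. Math. 329 (2018), 85--132.

\bibitem{OAI} OpenAI, The logarithmic Brunn-Minkowski conjecture, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{PdM} J. Palis and W. de Melo, Geometric Theory of Dynamical Systems, Springer, New York, 1982.

\bibitem{PR} P. Pol\'a\v cik and K. P. Rybakowski, Nonconvergent bounded trajectories in semilinear heat equations, J. Differential Equations 124 (1996), 472--494.

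\bibitem{PS} P. Pol\'a\v cik and F. Simondon, Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains, J. Differential Equations 186 (2002), 586--610.

\bibitem{Sar} C. Saroglou, More on logarithmic sums of convex bodies, Mathematika 62 (2016), 818--841.

\bibitem{Sim} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. (2) 118 (1983), 525--571.

\bibitem{ST} H. L. Smith and H. R. Thieme, Convergence for strongly order-preserving semiflows, SIAM J. Math. Anal. 22 (1991), 1081--1101.

\bibitem{Yam} T. Yamanaka, Inverse map theorem in the ultra-$F$-differentiable class, Proc. Japan Acad. Ser. A Math. Sci. 65 (1989), 199--202.

\end{thebibliography}

\end{document}
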